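\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\PHom}{\operatorname{PHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
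\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}

\title{A specialization theorem for Jacobian algebras, with applications to rigidity in Lusztig's nilpotent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be an irreducible component of Lusztig's nilpotent variety of a Dynkin quiver.
We prove that the existence of an open orbit in $Z$ does not depend on the characteristic of the ground field, as expected by Lapid.
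There is no restriction on the type, the orientation or the multiplicities.
Every rigid component has an integral point whose reduction modulo each prime lies in the open orbit.
Pseudorigidity, and the canonical decomposition of a pseudorigid component, are also independent of the characteristic.
We deduce these results from a general theorem: in a family of finite-dimensional Jacobian algebras over a discrete valuation ring,
with nilpotent arrow ideal, the stable $E$-invariants and the rigid $g$-vectors are constant.
The proof makes no use of mutation.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A linear group action defined over $\Z$ which has an open orbit in characteristic zero has one in almost every characteristic.
In general the finitely many exceptional primes are hard to predict.
The aim of this paper is to show that there are no exceptional primes for the actions attached to Lusztig's nilpotent varieties.

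Let $Q$ be a quiver of type $A$, $D$ or $E$, with preprojective algebra $\Pi$, over an algebraically closed field $K$.
The irreducible components $Z_\m$ of the varieties of $\Pi$-modules are indexed by the multisets $\m$ of positive roots, a set which does not involve $K$.
Write $\hom(\m,\n)$ and $\ext(\m,\n)$ for the generic dimensions of $\Hom_\Pi$ and $\Ext^1_\Pi$ on $Z_\m\times Z_\n$.
The component $Z_\m$ is \emph{rigid} if it has an open orbit. If $M$ is the representation of $Q$ given by $\m$, this means that $\Aut_Q(M)$ has an open orbit on $\Ext^1_Q(M,M)^*$.
Following \cite{LS}, $Z_\m$ is \emph{pseudorigid} if $\ext(\m,\m)=0$. Rigid components are pseudorigid.

Lapid gave an algorithm for rigidity when $\m$ has no repetitions, and stated the expectation that rigidity is independent of the characteristic for every Dynkin quiver \cite[\S4.1]{La}.
Our main result confirms this.

\begin{theorem}\label{thm:main}
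Let $Q$ be a Dynkin quiver and let $\m$, $\n$ be multisets of positive roots.
\begin{enumerate}
\item If $Z_\m$ is rigid over one algebraically closed field, then it is rigid over all of them. The same is true for pseudorigidity.
\item If $Z_\m$ and $Z_\n$ are pseudorigid, then $\hom(\m,\n)$, $\ext(\m,\n)$ and the canonical decomposition of $Z_\m$ do not depend on $K$.
\item For arbitrary $\m$ and $\n$, the number $\inf_{r,s\ge1}\hom(r\m,s\n)/rs$ does not depend on $K$.
\item Suppose that $Z_\m$ is rigid, and let $M_\Z$ be the standard integral form of $M$. Then there is $\xi\in\Ext^1_{\Z Q}(M_\Z,M_\Z)^*$ for which the map
\[
\End_{\Z Q}(M_\Z)\longrightarrow\Ext^1_{\Z Q}(M_\Z,M_\Z)^*,\qquad h\longmapsto h\xi-\xi h
\]
is onto. Thus $\xi$ lies in the open orbit over every field.
\end{enumerate}
\end{theorem}

The passage from characteristic $p$ to characteristic $0$ in the first part is a matter of semicontinuity. The opposite direction is the real issue, and
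it fails for general algebras defined over $\Z$ (Example~\ref{ex:two}). It holds here because the relevant relations are the derivatives of a potential.

To state the general result, let $R$ be a complete discrete valuation ring with algebraically closed residue field $k$, and let $F$ be an algebraic closure of its fraction field.
Let $\Gamma$ be a finite quiver with vertex set $I$, and let $W$ be a finite $R$-linear combination of cycles of length at least two.
The Jacobian algebra $J$ is the quotient of the path algebra $R\Gamma$ by the cyclic derivatives of $W$.
For $a,b\in\Z^I$ we have the generic $E$-invariant $e(a,b)$ of projective presentations of weights $a$ and $b$, and its stable version
$\bar e(a,b)=\inf_{m,n}e(ma,nb)/mn$. (The definitions are recalled in \S\ref{sec:notation}.)

\begin{theorem}\label{thm:jac}
Assume that all sufficiently long paths are zero in $J$. Then the algebras $J\otimes_Rk$ and $J\otimes_RF$ have the same function $\bar e$ and the same rigid weights.
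\end{theorem}

Here is the idea. The number $\bar e(a,b)$ is read off from an extremal quotient of the cokernel of a general presentation $y$ of weight $nb$, for suitable $n$. We must lift this quotient from $k$ to $R$.
After introducing a Lagrange multiplier, the quotient becomes a nondegenerate critical point of a function. Such a point always lifts, but the multiplier need not remain zero.
The first nonzero term of the multiplier is homogeneous of degree $-1$ in $y$. Hence it vanishes if it is regular outside a set of codimension two.
A counting argument shows that this regularity holds in a dense set of directions $(a,b)$, which is enough.

Several cases of Theorem~\ref{thm:main}(1) were known, for the equioriented quiver of type $A$.
For multisegments attached to permutations, rigidity and pseudorigidity have combinatorial descriptions, due to Lapid--M\'{\i}nguez \cite{LM18} (see also \cite{La}) and Lapid--Shusterman \cite{LS}.
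Incidence matrices with at most ten ones were checked by computer in \cite{La}.
Most recently, Lapid and M\'{\i}nguez proved that a multiplicity-free multisegment is rigid exactly when the associated representation of the $p$-adic general linear group is $\square$-irreducible \cite{LM26},
a condition in which $K$ plays no role. They also show that their induction does not extend to all rigid modules, already in type $A_7$.
For representations of quivers without relations, the analogous independence and integrality statements are due to Crawley-Boevey \cite{CBsub,CBint}, building on Schofield \cite{Sch}.
Finally, the rigid $\Pi$-modules which can be reached by mutation from a standard one are governed by cluster combinatorics \cite{GLS06}.
The expectation that all rigid modules arise in this way is a well-known conjecture, and we do not use it.

Our tools come from several sources. General presentations were introduced by Derksen and Fei \cite{DF}, and were related to Lusztig's components by Geiss, Leclerc and Schr\"oer \cite{GLS12}.
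The limit formula in Lemma~\ref{lem:codim} is due to Crawley-Boevey \cite{CBhom} for quivers and to Fei \cite{Fei} in general. The estimate which accompanies it is in the spirit of \cite{Sch,PR}.
We also use the regularity lemma of Ivanyos, Qiao and Subrahmanyam \cite{IQS}, and the description of schemes of quotients as critical loci, which is familiar from Donaldson--Thomas theory \cite{Sz}.

Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:jac}. In Section~\ref{sec:dynkin} we attach to $Q$ a potential with integer coefficients and deduce Theorem~\ref{thm:main}.
Section~\ref{sec:typeA} spells out the result for multisegments, where rigidity over any field becomes a parity condition on a bipartite graph.

\section{Specialization of general presentations}\label{sec:general}

\subsection{Notation and conventions}\label{sec:notation}

Until \S\ref{sec:lifting}, $K$ is an algebraically closed field of any characteristic. We fix a quotient $A$ of $K\Gamma$ by an ideal which is contained in the arrow ideal and contains all sufficiently long paths.
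Modules are finite-dimensional, and $D$ is the $K$-dual.
Let $P_i$, $i\in I$, be the indecomposable projective modules, so that $\Hom_A(P_i,N)=N_i$.
Put $\one=(1,\dots,1)\in\Z^I$ and $|v|=\one\cdot v$. The empty set has infinite codimension.

A \emph{presentation} is a morphism $x\colon P^-\to P^+$ of projective modules. Its \emph{weight} is $[P^+]-[P^-]\in\Z^I$, and its cokernel is denoted by $C(x)$.
For a module $N$, let $E(x,N)$ be the cokernel of
\[
N(x)\colon\Hom_A(P^+,N)\longrightarrow\Hom_A(P^-,N).
\]
For a second presentation $y\colon P'^-\to P'^+$ put $E(x,y)=E(x,C(y))$. Equivalently,
\begin{equation}\label{eq:E}
E(x,y)=\Hom_A(P^-,P'^+)\big/\bigl(\Hom_A(P^+,P'^+)\,x+y\,\Hom_A(P^-,P'^-)\bigr).
\end{equation}
A weight is \emph{rigid} if it is the weight of some $x$ with $E(x,x)=0$.

The functor $\Hom_A(-,A)$ takes $x$ to a presentation $x^\vee$ over $A^{\op}$ of the opposite weight, and
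\begin{equation}\label{eq:dual}
E(x,y)\simeq E(y^\vee,x^\vee),\qquad E(x,N)\simeq C(x^\vee)\otimes_AN.
\end{equation}
This allows us to interchange the two arguments. Objects attached to $A^{\op}$ carry the superscript $\op$.

Write $a\in\Z^I$ as $a_+-a_-$, with $a_\pm\ge0$ of disjoint support. Set $P(a_\pm)=\bigoplus_iP_i^{a_{\pm,i}}$ and $\PHom(a)=\Hom_A(P(a_-),P(a_+))$.
Let $e(a,N)$ and $e(a,b)$ be the minima of $\dim E(x,N)$ and $\dim E(x,y)$ for $x\in\PHom(a)$, $y\in\PHom(b)$. They are attained on dense open sets.

For any projective $P$, a general morphism $P(a_-)\oplus P\to P(a_+)\oplus P$ is isomorphic to $x\oplus\mathrm{id}_P$ with $x\in\PHom(a)$, and the summand $\mathrm{id}_P$ has no effect on $E$.
So these minima, as well as the minimum of $\dim E(x,x)$, can be computed on any space $\Hom_A(P^-,P^+)$ of the given weight.
Taking direct sums, we see that $e$ is subadditive in each weight. It follows that
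\[
\bar e(a,b)=\inf_{m,n\ge1}\frac{e(ma,nb)}{mn}=\bar e^{\,\op}(-b,-a)
\]
is nonnegative, and is subadditive and positively homogeneous in each variable. Hence it extends to a locally Lipschitz function on $\RR^I\times\RR^I$.
We will often use Fekete's lemma: if $(c_n)$ is a subadditive sequence, then $c_n/n$ converges to its infimum.

\subsection{The codimension lemma}

For a module $N$, let $\Delta(N)\subset\RR^I$ be the convex hull of the dimension vectors of the quotients of $N$, and put
\[
f_N(a)=\max_{v\in\Delta(N)}(-a\cdot v).
\]
If $x$ has weight $a$ and $N''$ is a quotient of $N$, then $E(x,N)$ maps onto $E(x,N'')$, which has dimension at least $-a\cdot\dimv N''$. Thus,
\begin{equation}\label{eq:lower}
\dim E(x,N)\ge f_N(a).
\end{equation}

Call a quotient $N''$ of $N$ \emph{$a$-extremal} if $-a\cdot\dimv N''=f_N(a)$. We say that $a$ is \emph{regular} for $N$ if there is only one $a$-extremal quotient.
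If $N/N_1$ and $N/N_2$ are $a$-extremal, then so are $N/(N_1\cap N_2)$ and $N/(N_1+N_2)$, because the two pairs have the same sum of dimension vectors. Therefore,
\begin{equation}\label{eq:regular}
\text{$a$ is regular for $N$ if all $a$-extremal quotients have the same total dimension.}
\end{equation}

\begin{lemma}\label{lem:codim}
Let $N$ be a module and $a\in\Z^I$.
\begin{enumerate}
\item Suppose that $a$ is regular for $N$, with extremal quotient $N''=N/N'$. Then $\Hom_A(N',N'')=0$. For every $m\ge1$, the closed cone
\[
\{x\in\PHom(ma):\dim E(x,N)>mf_N(a)\}
\]
has codimension at least $m-(\dim N)^2$.
\item In general, $f_N(a)=\inf_me(ma,N)/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By regularity, $a\cdot\dimv L<0$ for every nonzero submodule $L$ of $N''$, and $a\cdot\dimv L>0$ for every nonzero quotient $L$ of $N'$. Hence $\Hom_A(N',N'')=0$.

If $N'(x)$ is onto and $N''(x)$ is injective, then $E(x,N)\simeq E(x,N'')$ has dimension $mf_N(a)$.
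Suppose that $N''(x)$ is not injective. Then $hx=0$ for some nonzero $h\colon P(ma_+)\to N''$.
Let $L$ be the image of $h$ and $v=\dimv L$. The maps $h$ with a given $v$ form a set of dimension at most $(\dim N)^2+ma_+\cdot v$.
For a fixed $h$, the linear map $x\mapsto hx$ is onto $\Hom_A(P(ma_-),L)$ by projectivity, so its kernel has codimension $ma_-\cdot v$.
Since $-a\cdot v\ge1$, the set of $x$ for which $N''(x)$ is not injective has codimension at least $m-(\dim N)^2$.
The transpose of $N'(x)$ is $(DN')(x^\vee)$, so the same argument over $A^{\op}$ bounds the set where $N'(x)$ is not onto. This proves the first part.

Together with \eqref{eq:lower}, it gives the second part for regular $a$. For any $a$ and any integer $s>\dim N$, the weight $sa+\one$ is regular.
Indeed, two distinct nested extremal quotients would give a subquotient $L$ with $sa\cdot\dimv L+\dim L=0$ and $0<\dim L<s$.
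Both sides of the formula are subadditive and homogeneous in $a$. We conclude by dividing by $s$ and letting $s\to\infty$.
\end{proof}

\subsection{Stable polytopes}

Fix $b\in\Z^I$. For each $v$, the set of $y\in\PHom(b)$ such that $C(y)$ has a quotient of dimension vector $v$ is closed, since Grassmannians are complete.
Hence $\Delta(C(y))$ is equal to a fixed polytope $\Delta_b$ for $y$ in a dense open set, and
\begin{equation}\label{eq:closed}
\text{for every $y\in\PHom(b)$, each vertex of $\Delta_b$ comes from a quotient of $C(y)$.}
\end{equation}
Put $f_b(a)=\max_{v\in\Delta_b}(-a\cdot v)=\min_yf_{C(y)}(a)$. By Lemma~\ref{lem:codim},
\begin{equation}\label{eq:limits}
f_b(a)=\lim_{m\to\infty}\frac{e(ma,b)}m,\qquad\bar e(a,b)=\lim_{n\to\infty}\frac{f_{nb}(a)}n,
\end{equation}
and both limits are infima.

\begin{proposition}\label{prop:polytope}
Let $b\in\Z^I$.
\begin{enumerate}
\item There is a polytope $\bar\Delta(b)$ with integral vertices, contained in the box $0\le v\le\dimv P(b_+)$, such that
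$\bar e(a,b)=\max_{v\in\bar\Delta(b)}(-a\cdot v)$ for all $a$.
\item The equality $\Delta_{nb}=n\bar\Delta(b)$ holds for infinitely many primes $n$, and for all their multiples.
\item If $a\in\Z^I$ and $\bar e(a,b)=0$, then $e(ma,nb)=0$ for all sufficiently large $m$ and $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first recall the regularity lemma of \cite{IQS}: if $\mathcal B$ is a linear space of matrices over $K$ and $m$ is invertible in $K$, then the maximal rank in $\mathcal B\otimes\Mat_m(K)$ is divisible by $m$.
(Let $\mathcal D$ be a central division algebra of degree $m$ over $K'=K(s,t)$, for instance the symbol algebra. Then $\mathcal B\otimes_K\mathcal D$ is Zariski dense in $\mathcal B\otimes_K\Mat_m(\overline{K'})$,
and the rank of any of its elements is $m$ times its rank over $\mathcal D$.)
Apply this to $\mathcal B=\{N(x):x\in\PHom(a)\}$, with $N=C(y)$ and $y$ general. It shows that $m$ divides $e(ma,b)$, for all $a$ and $b$. By \eqref{eq:dual}, $m$ also divides $e(a,mb)$.

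Let $n$ be a prime which is invertible in $K$. A convergent sequence of integers is eventually constant, so \eqref{eq:limits} gives
\begin{equation}\label{eq:attained}
e(ma,nb)=mf_{nb}(a)\quad\text{for all large primes $m$.}
\end{equation}
The left-hand side is divisible by $n$. Hence $f_{nb}/n$ takes integer values on $\Z^I$.
Given a vertex $v$ of $\frac1n\Delta_{nb}$, take $a\in\Z^I$ far inside the cone on which $f_{nb}(a)/n=-a\cdot v$.
Adding the unit vectors to $a$, we see that $v$ is integral.
Since $\frac1n\Delta_{nb}$ lies in the stated box, there are finitely many possibilities for it, and one of them occurs for infinitely many primes $n$.
Call it $\bar\Delta(b)$. The formula for $\bar e$ follows from \eqref{eq:limits}.
For such $n$ and any $r\ge1$ we have $rn\,\bar e(a,b)\le f_{rnb}(a)\le rf_{nb}(a)=rn\,\bar e(a,b)$, which completes the second part.

If $\bar e(a,b)=0$, then by \eqref{eq:attained} there are distinct primes $n_1,n_2$ and distinct primes $m_1,m_2$ with $e(m_ia,n_jb)=0$ for all $i,j$. The last part follows by subadditivity.
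\end{proof}

The function $\bar e$ determines the rigid weights.

\begin{corollary}\label{cor:criterion}
A weight $g\in\Z^I$ is rigid if and only if the set
\[
\Sigma_g=\{b\in\Z^I:\bar e(b,g)=\bar e(g,b)=0\}
\]
spans $\RR^I$.
\end{corollary}

\begin{proof}
We use the following standard fact \cite[\S\S2, 3 and 5]{AIR}. If $E(x,x)=0$, then there are presentations $t_i$, $i\in I$, with $E(t_i,t_j)=0$ for all $i,j$,
whose weights form a basis of $\Z^I$, such that $x$ is homotopy equivalent to a direct sum of copies of the $t_i$.
This proves that the condition is necessary. It also shows that if $ng$ is rigid for some $n\ge1$, then so is $g$, since all the multiplicities of the $t_i$ are then divisible by $n$.

Conversely, suppose that $\Sigma_g$ spans. By Proposition~\ref{prop:polytope} there are $n\ge1$ and $x\in\PHom(ng)$ with
$\Delta(C(x))=n\bar\Delta(g)$ and $\Delta(C(x^\vee))=n\bar\Delta^{\op}(-g)$.
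By \eqref{eq:dual}, the dual of $E(x,x)$ is $\Hom_A(C(x),DC(x^\vee))$. Let $L$ be the image of an element of this space, and let $b\in\Sigma_g$.
Since $L$ is a quotient of $C(x)$ and $DL$ is a quotient of $C(x^\vee)$,
\[
-b\cdot\dimv L\le n\bar e(b,g)=0,\qquad b\cdot\dimv L\le n\bar e(g,b)=0.
\]
Thus $L=0$. Hence $E(x,x)=0$, and $g$ is rigid.
\end{proof}

\subsection{Isolated quotients}

\begin{definition}\label{def:isolated}
Let $b,v\in\Z^I$. We say that $v$ is \emph{isolated} for $b$ if there is an open set $U\subset\PHom(b)$, stable under $K^\times$ and with complement of codimension at least two, with the following property.
For every $y\in U$ there is exactly one submodule $N'\subset C(y)$ with $\dimv C(y)/N'=v$, and it satisfies $\Hom_A(N',C(y)/N')=0$.

A pair $(a,b)\in\Z^I\times\Z^I$ is \emph{good} if there is $v\in\Z^I$ such that $\bar e(a,b)=-a\cdot v$ and $nv$ is isolated for $nb$ for infinitely many $n\ge1$.
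\end{definition}

\begin{proposition}\label{prop:dense}
Every $(a^0,b^0)\in\Z^I\times\Z^I$ is a limit of pairs $(a/s,b/t)$, where $(a,b)$ is good and $s,t$ are positive integers.
\end{proposition}

\begin{proof}
\emph{Step 1: a sufficient condition.} We claim that $(a,b)$ is good if the following two conditions hold.
\begin{enumerate}
\item[(i)] The function $t\mapsto\bar e(a+t\one,b)$ is affine on $[0,1]$.
\item[(ii)] For $a'=a$ and for $a'=a+\one$, the form $w\mapsto b\cdot w$ attains its maximum on $\bar\Delta^{\op}(-a')$ at a single point.
\end{enumerate}
Let $v$ be a vertex of $\bar\Delta(b)$ which maximizes $-(a+\frac12\one)\cdot v$. By (i), we have $\bar e(a',b)=-a'\cdot v$ for both values of $a'$.

For each $a'$ choose $m\ge1$ and $x\in\PHom(ma')$ with $\Delta(C(x^\vee))=m\bar\Delta^{\op}(-a')$.
By (ii) and \eqref{eq:regular}, the weight $-b$ is regular for $C(x^\vee)$. Apply Lemma~\ref{lem:codim} over $A^{\op}$, together with \eqref{eq:lower}.
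If $n$ is large, then for all $y\in\PHom(nb)$ outside a closed cone of codimension at least two,
\[
mf_{C(y)}(a')\le\dim E(x,y)=\dim E(y^\vee,C(x^\vee))=mn\,\bar e(a',b)=-ma'\cdot nv.
\]
Let $U$ be the complement of the two cones obtained in this way.

Now take $n$ large with $\Delta_{nb}=n\bar\Delta(b)$, and let $y\in U$. By \eqref{eq:closed}, $C(y)$ has a quotient of dimension vector $nv$.
By the inequality above, any such quotient is both $a$-extremal and $(a+\one)$-extremal.
It follows that the $(2a+\one)$-extremal quotients are precisely those which are extremal for both $a$ and $a+\one$. They all have total dimension $n|v|$.
By \eqref{eq:regular}, $2a+\one$ is regular for $C(y)$. So the quotient of dimension vector $nv$ is unique, and Lemma~\ref{lem:codim} gives the required vanishing of $\Hom$. This proves the claim.

\emph{Step 2: counting.} Let $c=(1+\max(\|a^0\|_\infty,\|b^0\|_\infty))\dim A$. Take an integer $L>3c$ and a prime $q>6cL$, and put
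\[
a_i=Lq\,a^0+i\one\quad(0\le i\le3cq),\qquad b_j=q\,b^0+j\one\quad(1\le j\le6cL).
\]
By Proposition~\ref{prop:polytope}, we have $0\le|v|\le cq$ on $\bar\Delta(b_j)$ and $0\le|w|\le cLq$ on $\bar\Delta^{\op}(-a_i)$.
We look for a pair satisfying (i) and (ii) among the $(a_i,b_j)$ with $i<3cq$.

Fix $j$. The function $t\mapsto\bar e(Lq\,a^0+t\one,b_j)$ is convex and piecewise linear, with integer slopes in $[-cq,0]$.
It has at most $cq$ break points. So (i) fails for at most a third of the values of $i$.

Next fix $i\le3cq$, and consider the convex function
\[
t\longmapsto\max_{w\in\bar\Delta^{\op}(-a_i)}(q\,b^0+t\one)\cdot w,
\]
whose slopes lie in $[0,cLq]$. Suppose that for $t=j$ the maximum is attained on a face which is not a point.
A multiple of the polytope is of the form $\Delta(N)$, so by \eqref{eq:regular} the function $|w|$ is not constant on this face.
Let $w'$ and $w''$ be vertices of the face at which $|w|$ is smallest and largest. The slope jumps at $t=j$ by $|w''-w'|>0$, and
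\[
q\,b^0\cdot(w''-w')+j\,|w''-w'|=0.
\]
The vertices are integral and $0<j<q$, so the jump is a multiple of $q$. Therefore this happens for at most $cL$ values of $j$.
Applying this to $a_i$ and to $a_{i+1}=a_i+\one$, we see that for each $i<3cq$ condition (ii) fails for at most a third of the values of $j$.

Consequently, some $(a_i,b_j)$ is good. It satisfies
\[
\|a_i/(Lq)-a^0\|_\infty\le3c/L,\qquad\|b_j/q-b^0\|_\infty\le6cL/q.
\]
Both bounds are as small as we wish if we first take $L$ large and then $q$ large.
\end{proof}

\subsection{The lifting lemma}\label{sec:lifting}

So far the algebra has been arbitrary. We now pass to the setting of Theorem~\ref{thm:jac}.
Let $\varpi$ be a uniformizer of $R$, and fix $\ell$ such that the paths of length greater than $\ell$ vanish in $J$.
The preceding discussion applies to $J_k=J\otimes_Rk$ and to $J_F=J\otimes_RF$, and we indicate the field by a subscript.
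The potential is used only in the next lemma.

\begin{lemma}\label{lem:lift}
Suppose that $v$ is isolated for $b$ over $J_k$. Then for every $y\in\PHom_F(b)$, the $J_F$-module $C(y)$ has a quotient of dimension vector $v$.
\end{lemma}

\begin{proof}
\emph{Step 1: a critical locus.}
A morphism $P_j\to P_i$ is given by a linear combination of paths from $i$ to $j$.
Let $\cH$ be the affine space over $R$ of matrices, of the shape prescribed by $b_-$ and $b_+$, whose entries are formal linear combinations of such paths of length at most $\ell$.
The linear maps $\cH_k\to\PHom_k(b)$ and $\cH_F\to\PHom_F(b)$ are onto.
We replace the set $U$ of Definition~\ref{def:isolated} by its preimage in $\cH_k$. It is still stable under $k^\times$, and its complement still has codimension at least two.

For a representation $X$ of $\Gamma$ (with no relations imposed), put $X^\pm=\bigoplus_iX_i^{b_{\pm,i}}$. Each $y\in\cH$ gives a linear map $X(y)\colon X^+\to X^-$.
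Let $\cN$ be the $R$-scheme of isomorphism classes of pairs $(X,u)$, where $X$ is a locally free representation of $\Gamma$ of rank vector $v$ and the components of $u\in X^+$ generate $X$.
This is a noncommutative Hilbert scheme (cf.\ \cite{ER}), and it is smooth over $R$.
Indeed, it is covered by affine spaces, on each of which a basis of $X$ is obtained by applying to the components of $u$ prescribed sets of paths, closed under taking initial subpaths.

Let $\cM\to\cN$ be the vector bundle whose fiber consists of the linear forms $\mu$ on $X^-$. On $\cH\times_R\cM$ consider the function
\[
\Psi(y,X,u,\mu)=\tr X(W)+\mu\bigl(X(y)u\bigr).
\]
Let $\cZ$ be its critical scheme relative to $\cH$, and let $\cQ\subset\cZ$ be the closed subscheme $\mu=0$.
The derivatives of $\tr X(W)$ with respect to the matrix entries of an arrow $\alpha$ are the entries of $X(\partial_\alpha W)$.
Hence $\cQ$ is defined in $\cH\times_R\cN$ by the equations
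\[
X(\partial_\alpha W)=0\ \text{ for all }\alpha,\qquad X(y)u=0.
\]
In other words, $\cQ$ is the scheme of quotients of $C(y)$ of rank vector $v$. Since $J$ is a finite $R$-module, $\cQ$ is proper over $\cH$. We have to show that $\cQ_F\to\cH_F$ is onto.

By assumption, the fiber of $\cQ$ over each $y\in U(k)$ is a single point, with tangent space $\Hom(N',C(y)/N')=0$.
So the proper map $\cQ_k\to\cH_k$ is a surjective closed immersion over $U$. As $U$ is reduced, it is an isomorphism over $U$.
Let $s\colon U\to\cQ_k\subset\cZ_k$ be its inverse.

\emph{Step 2: the map $\cZ\to\cH$ is \'etale along $s(U)$.}
Let $y\in U(k)$ and $s(y)=(y,X,u,0)$. Since $X$ is a $J_k$-module generated by $u$,
\begin{equation}\label{eq:onto}
\text{the linear map }\cH_k\to X^-,\quad\dot y\mapsto X(\dot y)u,\quad\text{is onto.}
\end{equation}
Let $\cT$ be the tangent space of $\cN_k$ at $(X,u)$. This is a critical point of $\tr X(W)$. Let $B$ be the Hessian there, a symmetric bilinear form on $\cT$, and let $\cT_0$ be its kernel.
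The section $(X,u)\mapsto X(y)u$ vanishes at this point, so it has a derivative $\lambda\colon\cT\to X^-$. The tangent space of $\cQ_k$ at $s(y)$ is
\[
\{(\dot y,\theta)\in\cH_k\times\cT_0:\lambda(\theta)+X(\dot y)u=0\}.
\]
By Step 1 it projects isomorphically onto $\cH_k$. In view of \eqref{eq:onto}, this means that $\lambda$ restricts to an isomorphism $\cT_0\to X^-$.

The Hessian of $\Psi(y,\cdot)$ at our point is the form on $\cT\oplus(X^-)^*$ with matrix
\[
\begin{pmatrix}B&\lambda^t\\ \lambda&0\end{pmatrix}.
\]
Let $(\theta,\nu)$ be in its kernel, so that $B(\theta,\cdot)+\nu\circ\lambda=0$ and $\lambda(\theta)=0$.
Restricting the first equation to $\cT_0$ gives $\nu=0$. Then $\theta\in\cT_0$, and the second equation gives $\theta=0$.
Thus the Hessian is invertible. In any characteristic, it is the Jacobian matrix of the equations of $\cZ$ over $\cH$. This proves the assertion.

For $r\ge1$ let $U_r$ be the open subscheme of $\cH\otimes_RR/\varpi^r$ with underlying space $U$.
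By \'etaleness, $s=s_1$ extends uniquely to a compatible system of sections $s_r\colon U_r\to\cZ$.

\emph{Step 3: the multiplier remains zero.}
We show by induction that $s_r$ takes values in $\cQ$. Suppose that this holds for $r$.
The component $\mu$ of $s_{r+1}$ is a section of a vector bundle on $U_{r+1}$ which vanishes modulo $\varpi^r$.
Since $U_{r+1}$ is flat over $R/\varpi^{r+1}$, we can write $\mu=\varpi^r\bar\mu$ for a unique section $\bar\mu$ of $(X^-)^*$ on $U$.
For a fixed $\dot y\in\cH(k)$,
\[
\omega_{\dot y}=\bar\mu\bigl(X(\dot y)u\bigr)
\]
is a regular function on $U$. The complement of $U$ has codimension at least two, so $\omega_{\dot y}$ is a polynomial on $\cH_k$.

For $t\in R^\times$, the automorphism $(y,X,u,\mu)\mapsto(ty,X,u,t^{-1}\mu)$ preserves $\Psi$, and hence $\cZ$.
It preserves the section $s$, because $C(ty)=C(y)$. By uniqueness it preserves $s_{r+1}$. Therefore
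\[
\omega_{\dot y}(ty)=t^{-1}\omega_{\dot y}(y)\qquad\text{for all }t\in k^\times.
\]
A polynomial with this property is zero. By \eqref{eq:onto} we get $\bar\mu=0$, which completes the induction.

Finally, let $y\in\cH(R)$ be a point whose reduction lies in $U$. Since $R$ is complete, the points $s_r(y)$ define a point of $\cQ(R)$ above $y$.
Such $y$ are Zariski dense in $\cH_F$, and the image of $\cQ_F$ is closed. The lemma follows.
\end{proof}

\subsection{Consequences -- stable invariants and rigid weights}

\begin{proof}[Proof of Theorem~\ref{thm:jac}]
Any two presentations over $J_k$ lift to presentations over $J$. For these, \eqref{eq:E} defines a finite $R$-module whose formation commutes with base change.
Hence $e_F\le e_k$, and so $\bar e_F\le\bar e_k$.

Let $(a,b)$ be good over $J_k$, with $v$ as in Definition~\ref{def:isolated}.
By Lemma~\ref{lem:lift}, over $F$ we have $f_{nb}(a)\ge-a\cdot nv=n\,\bar e_k(a,b)$ for infinitely many $n$.
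By \eqref{eq:limits}, $\bar e_F(a,b)\ge\bar e_k(a,b)$. Both sides are continuous, and homogeneous in each variable, so by Proposition~\ref{prop:dense} the inequality holds for all $a,b$.
Thus $\bar e_F=\bar e_k$. The statement about rigid weights follows from Corollary~\ref{cor:criterion}.
\end{proof}

\begin{example}\label{ex:two}
The theorem is false for arbitrary relations, even in a flat family.
Take two arrows $\alpha,\beta\colon1\to2$ and a loop $\gamma$ at $2$, with relations $\gamma^2=\gamma\beta=0$ and $\gamma\alpha=2\beta$. This algebra is free of rank five over $\Z$.
An element $x$ of $\PHom(1,-1)$ is a combination of $\alpha$ and $\beta$, and $E(x,x)=\langle\alpha,\beta\rangle/\langle x,\gamma x\rangle$.
So the weight $(1,-1)$ is rigid if and only if the characteristic is not $2$.
\end{example}

\section{Application: nilpotent varieties of Dynkin type}\label{sec:dynkin}

\subsection{Preprojective modules and components}

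We collect the standard facts that we need. See \cite{AL} and \cite[\S3]{La} for more details.

Let $Q$ be a Dynkin quiver and $K$ an algebraically closed field. The algebra $\Pi$ is finite-dimensional and self-injective \cite{BBK}.
Grade it by the number of reverse arrows. Then $\Pi$ is the tensor algebra of $\Pi_1$ over $\Pi_0=KQ$, and $\tau^-=\Pi_1\otimes_{KQ}-$ is the inverse Auslander--Reiten translation \cite{Ri}.
Thus, a $\Pi$-module is a pair $(M,\xi)$, consisting of a $Q$-module $M$ and an element
\[
\xi\in\Hom_Q(\tau^-M,M)\simeq\Ext^1_Q(M,M)^*.
\]
Let $M_\beta$ be the indecomposable $Q$-module attached to a positive root $\beta$. For $\m=(m_\beta)$ and $M=\bigoplus M_\beta^{m_\beta}$, the component $Z_\m$ is the closure of the set of $\Pi$-modules isomorphic to some $(M,\xi)$.
It is rigid if and only if $\Ext^1_\Pi(z,z)=0$ for some $z=(M,\xi)$.

For $z=(M,\xi)$ and $z'=(N,\eta)$, the space $\Hom_\Pi(z,z')$ is the kernel of
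\[
S_{\xi,\eta}\colon\Hom_Q(M,N)\longrightarrow\Hom_Q(\tau^-M,N)\simeq\Ext^1_Q(N,M)^*,\qquad h\longmapsto h\circ\xi-\eta\circ\tau^-h.
\]
Crawley-Boevey's formula \cite[Lemma 1]{CBkl} says that $\dim\Ext^1_\Pi(z,z')$ is equal to $\dim\Hom_\Pi(z,z')+\dim\Hom_\Pi(z',z)$ minus the symmetrized Euler form of $M$ and $N$. Hence
\begin{align}
\dim\Hom_\Pi(z,z')&=\dim\Hom_Q(M,N)-\dim\Ext^1_Q(N,M)+\dim\coker S_{\xi,\eta},\label{eq:hom}\\
\dim\Ext^1_\Pi(z,z')&=\dim\coker S_{\xi,\eta}+\dim\coker S_{\eta,\xi}.\label{eq:ext}
\end{align}
The Auslander--Reiten quiver of $Q$, and the dimensions of $\Hom_Q$ and $\Ext_Q^1$ between the $M_\beta$, do not depend on $K$.

By \cite[Theorems 1.1 and 1.2]{CBS}, the closure $Z_{\m_1}\oplus\dots\oplus Z_{\m_t}$ of the set of direct sums is a component exactly when $\ext(\m_i,\m_j)=0$ for all $i\ne j$.
It is then $Z_{\m_1+\dots+\m_t}$, as one sees from the underlying $Q$-module.
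Moreover, every component is uniquely such a sum of components whose general points are indecomposable. This is its \emph{canonical decomposition}.

\subsection{A potential with integer coefficients}

For a $Q$-module $N$ put $\Ind N=\Pi\otimes_{KQ}N=\bigoplus_{j\ge0}(\tau^-)^jN$. Multiplication in $\Pi$ gives a natural embedding $\iota_N\colon\Ind\tau^-N\to\Ind N$.
Let $I$ be the set of roots $\beta$ for which $M_\beta$ is not projective, and let $T=\bigoplus_{\beta\in I}\Ind M_\beta$.
Write $\sHom_\Pi$ for morphisms modulo those which factor through a projective $\Pi$-module, and set $A_K=\sHom_\Pi(T,T)^{\op}$.

The next lemma is known in much greater generality \cite{Am,BIRS}. We include the argument, since we need the coefficients of the potential.

\begin{lemma}\label{lem:potential}
There are a quiver $\Gamma$ with vertex set $I$ and a sum $W$ of $3$-cycles with coefficients $\pm1$, both independent of $K$, such that $A_K$ is the quotient of $K\Gamma$ by the cyclic derivatives of $W$.
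\end{lemma}

\begin{proof}
The class of such algebras is closed under passing to the opposite, so we may work with the category of the modules $\Ind M_\beta$.

The indecomposable $Q$-modules are the nonzero modules $\Pi_re_i$, where the $e_i$ are the vertex idempotents.
Right multiplication by the arrows of the double quiver gives the irreducible morphisms between them, and it commutes with $\tau^-$ (see \cite{Ri,BBK}).
For an arrow $\alpha\colon N\to N'$ of the Auslander--Reiten quiver, let $\epsilon(\alpha)=1$ if it comes from an arrow of $Q$, and $\epsilon(\alpha)=-1$ otherwise.
If $N$ is not injective, let $\sigma\alpha\colon N'\to\tau^-N$ be the next arrow in the mesh.
Then $\epsilon(\sigma\alpha)=-\epsilon(\alpha)$, and $\tau^-\alpha=\sigma^2\alpha$, where the latter is read as zero if $N'$ is injective.
The category of indecomposable $Q$-modules is the mesh category \cite[I.5.6]{Ha}. It is defined by the relations
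\begin{equation}\label{eq:mesh}
\sum_{\alpha\colon N\to N'}\epsilon(\alpha)\,\sigma\alpha\circ\alpha=0\qquad(N\text{ not injective}).
\end{equation}
(The signs can be removed by rescaling the arrows, since $Q$ is a tree.)

By adjunction, $\Hom_\Pi(\Ind N,\Ind N')=\bigoplus_{j\ge0}\Hom_Q(N,(\tau^-)^jN')$, where an element $h$ of the $j$-th summand corresponds to $\iota^j\circ\Ind h$. Naturality of $\iota$ gives
\begin{equation}\label{eq:natural}
\alpha\circ\iota_N=\iota_{N'}\circ\sigma^2\alpha\qquad(\alpha\colon N\to N',\ N\text{ not injective}).
\end{equation}
These relations bring every word in the arrows and the $\iota_N$ to the form $\iota^j\circ h$.
So \eqref{eq:mesh} and \eqref{eq:natural} are defining relations for the category of all the $\Ind M_\beta$.

The projective $\Pi$-modules are those induced from projective $Q$-modules. Hence passing to $\sHom_\Pi$ amounts to deleting the vertices outside $I$, and setting all paths through them to zero.
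On the remaining quiver let
\[
W=\sum_{\alpha\colon N\to N'}\epsilon(\alpha)\,\iota_N\circ\sigma\alpha\circ\alpha,
\]
where $\alpha$ runs over the remaining Auslander--Reiten arrows with $N$ not injective. The derivative with respect to $\iota_N$ is \eqref{eq:mesh}.
Every remaining Auslander--Reiten arrow is of the form $\sigma\alpha$, for a unique $\alpha\colon N\to N'$ with $N$ not injective and $N'$ not projective.
The derivative with respect to it is $\epsilon(\alpha)(\alpha\circ\iota_N-\iota_{N'}\circ\sigma^2\alpha)$, with the first term omitted if $N$ is projective.
These are exactly the relations which survive the deletion.
\end{proof}

For a multiset $\m$, with $Q$-module $M$, define $g_\m\in\Z^I$ by letting its $\beta$-coordinate be the multiplicity of $M_\beta$ in $M$ minus its multiplicity in $\tau^-M$.
The map $\m\mapsto g_\m$ is additive and independent of $K$. The following dictionary is a form of the one in \cite{GLS12}.

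\begin{proposition}\label{prop:dictionary}
Let $\m,\n$ be multisets, with $Q$-modules $M,N$, and compute $e$ over $A_K$. Then
\begin{align*}
\hom(\m,\n)&=\dim\Hom_Q(M,N)-\dim\Ext^1_Q(N,M)+e(g_\m,g_\n),\\
\ext(\m,\n)&=e(g_\m,g_\n)+e(g_\n,g_\m).
\end{align*}
Moreover, $Z_\m$ is rigid if and only if the weight $g_\m$ is rigid.
\end{proposition}

\begin{proof}
For $z=(M,\xi)$ put $d_\xi=\iota_M-\Ind\xi$. The sequence
\begin{equation}\label{eq:standard}
0\longrightarrow\Ind\tau^-M\xrightarrow{\ d_\xi\ }\Ind M\longrightarrow z\longrightarrow0
\end{equation}
is exact and splits over $Q$, because the projection of $d_\xi$ to $\bigoplus_{j\ge1}(\tau^-)^jM$ is unitriangular.
Let $x_\xi=\sHom_\Pi(T,d_\xi)$. This is a presentation $P^-\to P^+$ over $A_K$ of weight $g_\m$.

By adjunction, $\Hom_\Pi(T,-)$ is exact on \eqref{eq:standard}. A map $T\to z$ which factors through a projective module lifts to $\Ind M$ through the same projective module.
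Hence $C(x_\xi)=\sHom_\Pi(T,z)$. For $z'=(N,\eta)$, it follows that $E(x_\xi,x_\eta)$ is the cokernel of
\[
\sHom_\Pi(\Ind M,z')\longrightarrow\sHom_\Pi(\Ind\tau^-M,z').
\]
Projective $\Pi$-modules are injective, so a map $\Ind\tau^-M\to z'$ which factors through one of them extends along $d_\xi$.
Thus the cokernel is unchanged if we replace $\sHom_\Pi$ by $\Hom_\Pi$. By adjunction the map then becomes $-S_{\xi,\eta}$. We get
\[
E(x_\xi,x_\eta)\simeq\coker S_{\xi,\eta}.
\]

In view of \eqref{eq:hom} and \eqref{eq:ext}, it remains to show that a general element of $\Hom_{A_K}(P^-,P^+)$ is isomorphic to some $x_\xi$.
This space is a quotient of $\Hom_\Pi(\Ind\tau^-M,\Ind M)$, so it suffices to prove that the map
\[
\Hom_Q(\tau^-M,M)\times\Aut_\Pi(\Ind\tau^-M)\longrightarrow\Hom_\Pi(\Ind\tau^-M,\Ind M),\qquad(\xi,h)\longmapsto d_\xi h
\]
is dominant. It is injective, since the image of $d_\xi$ determines $\xi$ and $d_\xi$ is a monomorphism.
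The two sides have the same dimension, by adjunction and the decomposition $\Ind M=M\oplus\Ind\tau^-M$ over $Q$. This finishes the proof.
\end{proof}

\subsection{Independence of the characteristic}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)--(3)]
Generic ranks do not change under an extension of algebraically closed fields. So it is enough to compare $k=\overline{\FF}_p$ with one algebraically closed field of characteristic zero.
Let $R$ be the ring of Witt vectors of $k$, and let $J$ be the Jacobian algebra over $R$ of the potential in Lemma~\ref{lem:potential}.
It is graded by path length, and its graded pieces are finite $R$-modules. Since $J_k=A_k$ is finite-dimensional, Nakayama's lemma shows that long paths vanish in $J$.
By Theorem~\ref{thm:jac}, the function $\bar e$ and the rigid weights of $A_K$ do not depend on $K$.
Proposition~\ref{prop:dictionary} now gives part (3), and part (1) for rigidity.

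For pseudorigidity we show that, over any $K$,
\[
Z_\m\text{ is pseudorigid}\iff\bar e(g_\m,g_\m)=0.
\]
The forward direction is clear. If $\bar e(g_\m,g_\m)=0$, then by Proposition~\ref{prop:polytope} there is $n$ such that $Z_{n\m}$ and $Z_{(n+1)\m}$ are both pseudorigid.
Let $Z_{n\m}=\bigoplus_iZ_{\m_i}^{\oplus r_i}$ be the canonical decomposition, with distinct $\m_i$. Pseudorigidity means that $\ext(\m_i,\m_j)=0$ for all $i$ and $j$, including $i=j$.
Hence the canonical decomposition of $Z_{n(n+1)\m}$ has multiplicities $(n+1)r_i$.
By the same argument applied to $Z_{(n+1)\m}$, these multiplicities are divisible by $n$. So $n$ divides each $r_i$, and $Z_\m=\bigoplus_iZ_{\m_i}^{\oplus r_i/n}$ is pseudorigid.

If $Z_\m$ and $Z_\n$ are pseudorigid, then $Z_{r\m}=Z_\m^{\oplus r}$ and $Z_{s\n}=Z_\n^{\oplus s}$. Thus $\hom(r\m,s\n)=rs\hom(\m,\n)$.
By part (3), $\hom(\m,\n)$ does not depend on $K$, and by Proposition~\ref{prop:dictionary} neither does $\ext(\m,\n)$.
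Finally, for pseudorigid $Z_\m$ and $\m=\m_1+\dots+\m_t$, we have $Z_\m=\bigoplus_iZ_{\m_i}$ if and only if all the $Z_{\m_i}$ are pseudorigid and $\ext(\m_i,\m_j)=0$ for $i\ne j$.
This condition does not depend on $K$. The canonical decomposition is the one with the largest number of nonzero terms.
\end{proof}

\subsection{Integral points of the open orbit}

By \cite{CBint}, each $M_\beta$ comes from a $\Z Q$-lattice $M_{\beta,\Z}$ with endomorphism ring $\Z$ and no self-extensions, and the groups $\Hom$ and $\Ext^1$ between these lattices are free.
They therefore commute with base change. The standard integral form of $M$ is $M_\Z=\bigoplus M_{\beta,\Z}^{m_\beta}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Let $G$ be the group scheme of units of $\End_{\Z Q}(M_\Z)$. It is the semidirect product of $\prod_\beta\GL_{m_\beta}$ and the unipotent group $1+\mathfrak r$,
where $\mathfrak r$ is the nilpotent ideal of morphisms between non-isomorphic summands.
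Both factors have class number one, the first because $\Z$ is a principal ideal domain and the second by strong approximation. It follows that
\begin{equation}\label{eq:class}
G(\mathbb A_f)=G(\widehat\Z)\,G(\QQ),
\end{equation}
where $\mathbb A_f$ is the ring of finite adeles.

Let $\cO$ be the open subscheme of the affine space $\Ext^1_{\Z Q}(M_\Z,M_\Z)^*$ on which $S_{\xi,\xi}\colon h\mapsto h\xi-\xi h$ is onto.
By part (1) and \eqref{eq:ext}, every geometric fiber of $\cO$ is nonempty. As $S_{\xi,\xi}$ is the differential of the orbit map, each such fiber is a single $G$-orbit.
By Lang's theorem $\cO(\FF_p)\ne\emptyset$, and therefore $\cO(\Z_p)\ne\emptyset$, for every prime $p$.

Choose $\xi_0\in\cO(\QQ)$, and points $\xi_p\in\cO(\Z_p)$ with $\xi_p=\xi_0$ for almost all $p$.
The linear equation $h\xi_0=\xi_ph$ has an invertible solution over $\overline{\QQ}_p$. Since $\QQ_p$ is infinite, it has a solution $h_p\in G(\QQ_p)$, and we take $h_p=1$ for almost all $p$.
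By \eqref{eq:class}, $h_p=\kappa_ph$ with $\kappa_p\in G(\Z_p)$ and $h\in G(\QQ)$.
The rational point $\xi=h\xi_0h^{-1}=\kappa_p^{-1}\xi_p\kappa_p$ lies in $\cO(\Z_p)$ for all $p$. Thus $\xi$ is integral and $S_{\xi,\xi}$ is onto over $\Z$.
\end{proof}

\section{Quivers of type \texorpdfstring{$A$}{A}}\label{sec:typeA}

\subsection{Multisegments}

Let $Q$ be equioriented of type $A$. A multiset of roots is then a multisegment $\m=\sum_{i=1}^n[a_i,b_i]$, in which we allow repetitions. Put
\[
\cU=\{(i,j):a_i<a_j\le b_i+1\le b_j\},\qquad\cV=\{(i,j):a_i\le a_j\le b_i\le b_j\}.
\]
These sets index the standard integral bases of $\Ext^1_Q(M,M)^*$ and $\End_Q(M)$ \cite[\S4]{LM18}.
For $\lambda=(\lambda_u)_{u\in\cU}$, the differential of the orbit map is the $\cU\times\cV$ matrix $S(\lambda)$ defined as follows.
Its row $(i,j)$ has the entry $\lambda_{(l,j)}$ in column $(i,l)$ whenever $(l,j)\in\cU$, and the entry $-\lambda_{(i,l)}$ in column $(l,j)$ whenever $(i,l)\in\cU$. The other entries are zero.

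For $\Phi\subset\cU$, let $\mathcal G_\Phi$ be the bipartite graph on $\cU\sqcup\cV$ which records the nonzero entries of $S(\lambda)$ when $\lambda$ is the indicator function of $\Phi$.
Thus $(i,j)\in\cU$ is joined to $(i,l)\in\cV$ if $(l,j)\in\Phi$, and to $(l,j)\in\cV$ if $(i,l)\in\Phi$.

\begin{corollary}
The following conditions on a multisegment $\m$ are equivalent.
\begin{enumerate}
\item $Z_\m$ is rigid over some algebraically closed field.
\item $Z_\m$ is rigid over every algebraically closed field.
\item For some $\lambda\in\Z^{\cU}$, the matrix $S(\lambda)$ has Smith normal form $(\mathrm{Id}\,|\,0)$.
\item There is $\Phi\subset\cU$ such that for every nonempty $Y\subset\cU$, some vertex of $\cV$ has an odd number of neighbors in $Y$ in the graph $\mathcal G_\Phi$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first three conditions are equivalent by Theorem~\ref{thm:main}. The last one says that the rows of $S(\lambda)$ are linearly independent for some $\lambda\in\FF_2^{\cU}$.
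It follows from the third by reduction modulo $2$, and it implies the first.
\end{proof}

By a theorem of Droschl \cite{Dr}, these conditions imply that the Zelevinsky representation attached to $\m$ is $\square$-irreducible.

\subsection{Further remarks}

The computations in \cite[\S4.1]{La} show that for incidence matrices with at most ten ones, every intermediate step of the greedy algorithm is independent of the characteristic.
Our theorem concerns the final verdict and the decomposition into indecomposables. It does not address the intermediate steps, and it does not assert that the integral point can be chosen with coordinates $0$ and $1$.

For components which are not pseudorigid, we have proved independence only for the stable invariant of Theorem~\ref{thm:main}(3).
We do not know whether $\hom(\m,\n)$ itself, or the product $Z_\m*Z_\n$ of \cite{AL}, can depend on the characteristic.
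Without passing to multiples, the extremal quotient may jump along a divisor, and the functions $\omega_{\dot y}$ in the proof of Lemma~\ref{lem:lift} could then have poles.

\end{document}
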